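\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\step}[2]{\par\medskip\noindent\textsf{Step #1:} \emph{#2}\par\smallskip}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\V}{\mathsf V}
\newcommand{\slt}{\mathfrak{sl}_2}

\title{The non-Lefschetz locus of a general complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boij, Migliore, Mir\'o-Roig and Nagel conjectured that the non-Lefschetz locus of a general artinian complete intersection has the expected codimension, and proved it in at most four variables. We prove their conjecture in any number of variables when the degrees $3\le d_1\le\dots\le d_n$ satisfy $d_n-3\le\sum_{j<n}(d_j-3)$. This includes all complete intersections generated in a single degree $d\ge3$.
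\end{abstract}

The base field $K$ is algebraically closed of characteristic zero. A \emph{complete intersection} is a quotient $A$ of $K[x_1,\dots,x_n]$ by a regular sequence of $n$ forms, of degrees $2\le d_1\le\dots\le d_n$. We write $h_i=\dim A_i$ and $e=\sum(d_j-1)$. The \emph{non-Lefschetz locus} $\cL(A)\subset\mathbb P^{n-1}$ is the set of linear forms $L$ such that one of the maps $L:A_i\to A_{i+1}$ is not of maximal rank. The empty set has codimension $n$.

By a theorem of Stanley \cite{St} and Watanabe \cite{Wa}, $\cL(A)\neq\mathbb P^{n-1}$ when $A$ is general. If $e$ is odd, $\cL(A)$ is then a hypersurface. Suppose that $e=2m$ is even, and put
$$\delta=h_m-h_{m-1},\qquad \sigma=m+1-d_n .$$
Then $\cL(A)$ is the locus where $L:A_{m-1}\to A_m$ is not injective (\cite{BMMN}, \S2), so its codimension is at most $\delta+1$. The following is Conjecture 4.3 of \cite{BMMN}.

\begin{conj}\label{conj}
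If $A$ is general and $e$ is even, $\codim\cL(A)=\min(\delta+1,n)$.
\end{conj}

For most degrees $\delta$ is far larger than $n$, and the conjecture says that \emph{every} nonzero linear form has maximal rank. The monomial complete intersection, on which the theorem of Stanley and Watanabe rests, does not have this property.

The first part of this article fixes notation. In the second, we restrict the equations to the hyperplane $L=0$ and specialize one of them to a product of linear forms. This gives the following bound.

\begin{thm}\label{bound}
Let $n\ge3$, $d_1\geq3$ and $e$ even. If $A$ is general,
$$\codim\cL(A)\ge\min(\delta+1,\ n-1,\ 3\sigma).$$
\end{thm}

The method of the second part cannot exclude a finite set of bad linear forms. In the third part, we study the determinants of the multiplication maps between complementary degrees. We use them in the fourth part to remove this finite set, and obtain our main result.

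\begin{thm}\label{main}
Let $d_1\ge3$ and $e$ even. Conjecture \ref{conj} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $d_n-3\le\sum_{j<n}(d_j-3)$, or equivalently $\sigma\ge n-2$;
\item[(ii)] $\sigma\le1$.
\end{enumerate}
In case (i), if $n\ge4$ and $A$ is general, $\cL(A)$ is empty.
\end{thm}

Case (i) contains the complete intersections generated in a single degree $d\ge3$; case (ii) is elementary. We do not obtain the whole conjecture. Equations of degree $2$ are not treated. Moreover, for given $d_1,\dots,d_{n-1}$, the values of $d_n$ with $2\le\sigma\le n-3$ are only covered by Theorem \ref{bound}. There are at most $n-4$ such values.

Conjecture \ref{conj} is proved in \cite{BMMN}, \S4, for $n\le4$, and the case $\sigma\le0$ is also discussed there. We use the case $n\le 4$ to start an induction. In three variables, Marangone has obtained analogues for rank two vector bundles and for conics (\cite{Ma1}, \cite{Ma2}). The locus $\cL(A)$ of a monomial complete intersection is described in \cite{BMMN}, \S3, and is studied in positive characteristic in \cite{La}.

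\section{Preliminaries}

From now on, the degrees $d_j$ are at least $3$.

\subsection{Representations of $\slt$}\label{sl2}

Let $E,H,F$ be the usual basis of $\slt$, and $\V_c$ its irreducible module of dimension $c$. The algebra $M=K[z_1,\dots,z_r]/(z_j^{d_j})$ is the module $\bigotimes\V_{d_j}$, with $E$ acting by $\ell=\sum z_j$. Let $e$ be its socle degree and $\int:M\to K$ the coefficient of the socle monomial. We have $M=\bigoplus_cK[\ell]P_c$, where $P_c$ is the space of lowest weight vectors of the $\V_c$-isotypic part. It maps isomorphically onto $(M/\ell M)_{(e+1-c)/2}$. The summands are orthogonal for $\int$, and $\int\ell^{c-1}pp'$ is nondegenerate on $P_c$. The $c$ with $P_c\ne0$ form an arithmetic progression of difference $2$.

In particular, $M$ has the \emph{strong Lefschetz property} (SLP): for some linear form $\ell$, all the maps $\ell^{e-2i}:M_i\to M_{e-i}$ are bijective. This property is open, and is preserved by tensor product with $K[y]/(y^d)$.

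For integers $m_1,\dots,m_N\ge0$ with sum $2p$, let $I(m_1,\dots,m_N)$ be the dimension of the space of invariants of $\bigotimes\V_{m_j+1}$. By the Clebsch--Gordan rule, $I>0$ if and only if $m_j\le p$ for all $j$. If this holds and $N=4$, then
\begin{equation}\label{four}
I=1+\min_j\min(m_j,\,p-m_j).
\end{equation}

\begin{lemma}\label{num}
(i) If $N\ge3$ and $1\le m_j\le p-1$ for all $j$, then $I\ge N-2$.

(ii) If $N\ge4$ and $2\le m_j\le p-2$ for all $j$, then $I\ge N-1$.
\end{lemma}

\begin{proof}
This is clear for $N\le4$. Let $N\ge5$, and let $\mu$ be the sum of the two smallest entries $m_1,m_2$, so that $\mu<p$. Then
$$I\ge I(\mu,m_3,\dots,m_N)+I(\mu-2,m_3,\dots,m_N).$$
By induction, the first term is at least $N-3$. The second is at least $1$ in case (i), and at least $N-3\ge2$ in case (ii).
\end{proof}

\subsection{The bad loci}

Let $R$ be a polynomial ring in $r$ variables $x_1,\dots,x_r$. Put $\cV=\bigoplus_{j=1}^r R_{d_j}$ and $\cV_{-l}=\bigoplus R_{d_j-l}$. Let $\cC\subset\cV$ be the open set of regular sequences, and $o=(x_j^{d_j})\in\cC$. For $f\in\cC$, write $A=R/(f)$. Given $d\ge1$ and $i\ge0$, put
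$$N_{d,i}(f)=\{u\in R_d\mid u:A_i\to A_{i+d}\text{ is not injective}\}.$$
These cones are the fibres of a closed set $\cN_{d,i}\subset\cC\times R_d$. Its irreducible components are stable under $GL_r$ and under rescaling any one of the forms. We attach to $(d,i)$ the numbers
$$s=e-2i-d,\qquad\delta=h_{i+d}-h_i,\qquad\sigma=e-i-\max d_j,$$
and always assume $s\ge1$. For $(d,i)=(1,m-1)$, we recover the $\delta$ and $\sigma$ of the introduction.

We have $\delta=I(d_1-1,\dots,d_r-1,d-1,s-1)$. The half-sum $p=e-i-1$ satisfies $p-(d_j-1)\ge\sigma$ and $p-(s-1)=i+d$. For $d=1$ and $r\ge3$, Lemma \ref{num} therefore gives
\begin{equation}\label{delta}
\delta\ge\begin{cases}
r-2&\text{if }\sigma\ge1,\\
r-1&\text{if }\sigma\ge1,\ s\ge2,\quad\text{or if }\sigma\ge2,\ r\ge4,\\
r&\text{if }\sigma\ge2,\ s\ge3,\ i\ge1.
\end{cases}
\end{equation}

Let $\gamma(d,i)$ be the least codimension of a component of $\cN_{d,i}$ passing through $(o,0)$. When $d=1$ we discard the possible component $\cC\times\{0\}$, and put $\gamma=\infty$ if none is left. A component that dominates $\cC$ contains $(o,0)$. Hence
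\begin{equation}\label{general}
\codim N_{1,i}(f)\ge\min(r,\gamma(1,i))\quad\text{for general }f\in\cC .
\end{equation}

\begin{lemma}\label{restrict}
Let $W\neq\cC\times\{0\}$ be a component of $\cN_{1,i}$ through $(o,0)$. There is an index $j$ such that the locus $\cN_{d_j,\,i+1-d_j}$, formed in $r-1$ variables with the degrees other than $d_j$, has a component through $(o,0)$ of codimension at most $\codim W$. In passing to this locus, $s$ and $\delta$ are unchanged and $\sigma$ does not decrease.
\end{lemma}

\begin{proof}
The projectivization of the cone $W$ is proper over $\cC$, so its fibre over $o$ is nonempty. This fibre is stable under the diagonal torus, so $(o,x_j)\in W$ for some $j$. By homogeneity, the fibre of $W$ over $x_j$ has pure codimension $\codim W$ in $\cC$.

Let $\bar f$ be the reduction of $f$ modulo $x_j$. For $f$ near $o$, the forms $\bar f_\nu$, $\nu\ne j$, define a complete intersection $A'$. The Koszul homology $H_1(\bar f)_{i+1}$ is both the kernel of $x_j$ on $A_i$ and the kernel of $\bar f_j$ on $A'_{i+1-d_j}$. Since $f\mapsto\bar f$ is a linear surjection, the first assertion follows. The second is immediate.
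\end{proof}

\begin{lemma}\label{binary}
If $r=2$ and $d\ge3$, then $\gamma(d,i)\ge\min(\delta+1,4)$.
\end{lemma}

\begin{proof}
By the SLP we may assume $\delta>0$. The locus $u=0$ has codimension $d+1\geq4$, so we only consider $u\ne0$. Put $D=d+d_1+d_2$, $d^+=\max(d,d_1,d_2)$ and $t=i+d$; thus $s=D-2-2t$.

The syzygies of $(u,f_1,f_2)$ have a basis of degrees $p\le q$ with $p+q=D$, and the three forms are the minors of the corresponding $3\times2$ matrix. On $\cN_{d,i}$ we have $p\le t$. A nonzero syzygy has two nonzero entries, so $p$ is at least the second largest of the three degrees. The matrices thus depend on $D+6+\max(0,d^+-1-p)$ parameters. The column operations of determinant $1$ form a group of dimension $q-p+2$, which acts freely. So the codimension is at least
$$\min(q-p-1,\ q-d^+)\ge\min(s+1,\ D-t-d^+),$$
and this is at least $\delta+1$ by \eqref{four}.
\end{proof}

\section{A lower bound for the codimension}

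We prove Theorem \ref{bound}. As in \cite{Be}, Lemme 2.3, we bound the codimension of a closed subset of a projective space by exhibiting a complete family that misses it.

\subsection{Conormal spaces}

Let $Y\subset\cC$ be closed and irreducible, containing $o$, and stable under $GL_r$ and under rescaling each form. Let $f\in Y$ be general, and let $N^*\subset\cV^*$ be the conormal space of $Y$ at $f$. We say that a linear form $L$ \emph{kills} $\xi\in\cV^*$ if $\xi(L\cV_{-1})=0$.

\begin{lemma}\label{conormal}
Let $D$ be a component of $N_{1,i}(f)$, of codimension $\rho<r$. A general $L\in D$ kills a subspace of $N^*$ of dimension at least $\gamma(1,i)-\rho$. In particular, $\codim Y+\rho\ge\gamma(1,i)$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $\cN_{1,i}\cap(Y\times R_1)$ which dominates $Y$ and whose fibre contains $D$. It is a cone, so it contains $(o,0)$. Over $L\neq0$, consider the smooth map $\pi:(f,L)\mapsto(f\bmod L,L)$. Membership in $\cN_{1,i}$ depends only on $A/LA$. Hence $\pi^{-1}\pi(W)$ lies in a component of $\cN_{1,i}$ through $(o,0)$, and $\pi(W)$ has codimension at least $\gamma(1,i)$.

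At a general point $(f,L)$ of $W$, pull back the conormal space of $\pi(W)$. We get a space of covectors $(\xi,\eta)\in\cV^*\oplus R_1^*$, conormal to $W$, of dimension at least $\gamma(1,i)$, in which every $\xi$ is killed by $L$. Each $\eta$ is conormal to $D$, so $\eta=0$ defines a subspace of codimension at most $\rho$. On this subspace $\xi\in N^*$, by generic smoothness of $W\to Y$.
\end{proof}

\begin{lemma}\label{point}
If a hyperplane of $R_1$ kills a subspace of $N^*$ of dimension $\kappa\geq1$, then $\codim Y\ge\kappa^2$.
\end{lemma}

\begin{proof}
The hyperplane consists of the forms vanishing at a point $P$. The covectors in question are therefore of the form $v\mapsto\sum\lambda_jv_j(P)$. The invariance of $Y$ gives $\lambda_jf_j(P)=0$ for each $j$, and $\sum\lambda_j\,df_j(P)=0$.

Let $J$ be the set of $j$ with $f_j(P)=0$. Since $f\in\cC$, we have $|J|\le r-1$. The Jacobian matrix of $(f_j)_{j\in J}$ at $P\in\mathbb P^{r-1}$ has rank at most $|J|-\kappa$. The tuples that have such a point form a set of codimension at least
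$$|J|+\kappa(r-1-|J|+\kappa)-(r-1)=\kappa^2+(\kappa-1)(r-1-|J|).\qedhere$$
\end{proof}

\subsection{Products of linear forms}

Let $r\ge3$, $d\ge3$, and let $Z$ be a component of $\cN_{d,i}$ through $(o,0)$. Its image $Y\subset\cC$ is closed because $Z$ is a cone, and is as above. Put $y=\codim Y$. For general $f\in Y$, let $\rho_1$ and $\rho_2$ be the codimensions of $N_{1,i}(f)$ and $N_{1,i+1}(f)$. Since $o\in Y$, the algebra $A$ has a strong Lefschetz element $\ell$; in particular $\rho_1,\rho_2\ge1$.

Choose subspaces $U_1,U_2\subset R_1$ of dimensions $\rho_1,\rho_2$ that meet these two cones only at $0$. For $0\ne L_\nu\in U_\nu$, the form $\ell^{d-1}L_1$ is injective on $A_i$. If $s\ge2$, so is $\ell^{d-2}L_2L_1$. The product map $\mathbb P(U_1)\times\mathbb P(U_2)\to\mathbb P(R_d)$ is finite, so
\begin{equation}\label{product}
\codim Z\ge y+\rho_1,\qquad\text{and}\qquad\codim Z\ge y+\rho_1+\rho_2-1\ \text{ if }s\ge2 .
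\end{equation}

\begin{prop}\label{s2}
Suppose $s\ge2$.
\begin{enumerate}
\item[(i)] If $r\ge3$, then $\gamma(1,i)\ge\min(\delta+1,r+1,3\sigma)$.
\item[(ii)] If $r\ge2$ and $d\ge3$, then $\gamma(d,i)\ge\min(\delta+1,r+2,3\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r=2$, (ii) is Lemma \ref{binary}. By Lemma \ref{restrict}, (ii) in $r-1$ variables implies (i) in $r$ variables. It remains to deduce (ii) from (i) for a given $r\ge3$. We keep the notation above.

If $i=0$, then $N_{d,0}(f)=(f)_d$ has codimension $\delta+1$. If $\sigma\le0$ there is nothing to prove. If $\sigma=1$, then $\gamma(1,i)\ge3$ by (i) and \eqref{delta}, and $\codim Z\ge3$ by \eqref{product} and Lemma \ref{conormal}.

Now let $i\ge1$ and $\sigma\ge2$. The pairs $(1,i)$ and $(1,i+1)$ have $s$-values $s+d-1$ and $s+d-3\ge2$. So (i) and \eqref{delta} give
$$\gamma(1,i)\ge\min(r+1,3\sigma),\qquad\gamma(1,i+1)\ge\min(r,3\sigma-3)\ge3 .$$
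Suppose that $\codim Z<\min(r+2,3\sigma)$. By Lemma \ref{conormal}, $y+\rho_2\ge3$, so $\rho_1<r$ by \eqref{product}. Hence $y+\rho_1\ge\gamma(1,i)$. This forces
$$3\sigma\ge r+2,\qquad y+\rho_1=r+1,\qquad\rho_2=1 .$$
Put $\kappa=\max(2,r-2)$. By Lemma \ref{conormal}, all of $N^*$ is killed by a subspace of $R_1$ of codimension at most $\rho_1$. By the same lemma, a general point $L$ of some hypersurface of $R_1$ kills a subspace of $N^*$ of dimension at least $\kappa$. In particular $y\ge2$.

If $\rho_1=1$, then $N^*$ is killed by a hyperplane. If $\rho_1\ge3$, then $y\le\kappa$, so the hypersurface kills $N^*$, and again a hyperplane does. In both cases Lemma \ref{point} gives $y\ge y^2$, which is false. If $\rho_1=2$, adjoining $L$ to the first subspace shows that a hyperplane kills a subspace of dimension $\kappa$. Then $r-1=y\ge\kappa^2$, which is false as well.
\end{proof}

\begin{prop}\label{s1}
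Let $r\ge3$, $d\ge3$ and $s=1$. Let $Z$ be a component of $\cN_{d,i}$ through $(o,0)$ with $\codim Z<\min(\delta+1,r+1,3\sigma)$. Then $\codim Z\geq r$. If equality holds, $Z$ dominates $\cC$, and $N_{1,i}(f)=\{0\}$ for general $f\in\cC$.
\end{prop}

\begin{proof}
Since $h_{i+d}=h_{i+1}$, the pair $(1,i)$ has the same $\delta$ and $\sigma$ as $(d,i)$, and its $s$-value is $d$. If $\rho_1<r$, then \eqref{product}, Lemma \ref{conormal} and Proposition \ref{s2} contradict the hypothesis. So $\rho_1=r$, and \eqref{product} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Apply \eqref{general} and Lemma \ref{restrict} in $n$ variables. Conclude by Lemma \ref{binary} if $n=3$, and by Proposition \ref{s1} with $r=n-1$ if $n\ge4$.
\end{proof}

\section{Multiplication between complementary degrees}

Consider tuples of $r+1$ forms in $r$ variables whose degrees add up to $2t+r$. Let $\cU$ be the set of tuples with no common zero in $\mathbb P^{r-1}$; its complement has codimension $2$. Let $\cH\subset\cU$ be the closed set where the quotient algebra is nonzero in degree $t$. If $r$ of the forms define a complete intersection $A$ and the remaining form $u$ has degree $d$, the tuple lies in $\cH$ exactly when $u:A_{t-d}\to A_t$ is not bijective. These two degrees are complementary, so $\cH\ne\cU$.

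The set $\cH$ is stable under $GL_r$, under rescaling a form, and under adding to a form a multiple of another. These operations generate a connected group. Hence the equation of an irreducible hypersurface contained in $\cH$ is a semi-invariant.

\subsection{Toeplitz determinants}\label{toep}

Let $u=\sum u_\nu\ell^{d-\nu}y^\nu$ be a binary form, and let $C+D-d=2q$ and $p=D-q$. Consider the determinant of $u$ between complementary degrees of $K[\ell,y]/(\ell^C,y^D)$. It is $1$ if $q\le0$. Otherwise, up to sign, it is a power of $u_0$ if $p\le0$, a power of $u_d$ if $p\ge d$, and
$$\Delta_{p,q}=\det(u_{p+\alpha-\beta})_{0\le\alpha,\beta<q}$$
if $0\le p\le d$. For $u_0=1$, $\Delta_{p,q}$ is up to sign the Schur polynomial $s_{(q^p)}$ of the roots of $u$.

Dvornicich and Zannier \cite{DZ} proved that a nonconstant Schur polynomial $s_\lambda$ in $d\ge3$ variables is irreducible if $\lambda_d=0$ and the numbers $\lambda_j+d-j$ have no common factor. So for $d\ge3$, the $\Delta_{p,q}$ with $0<p<d$ and $q\ge1$ are irreducible. They are pairwise distinct, having degree $q$ and weight $pq$.

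\begin{lemma}\label{example}
Let $e'=\sum_{j<r}(d_j-1)$, and let $b,d\geq1$ be such that $e'+b-1-d$ is even and nonnegative. There are linear forms $x,y$ and forms $f_1,\dots,f_{r-1}$ of degrees $d_j$, having a common zero on $x=0$, such that $(x^b,f_1,\dots,f_{r-1},y^d)\in\cU\setminus\cH$.
\end{lemma}

\begin{proof}
In $K[y,z_1,\dots,z_{r-1}]$, take $f_j=\prod_{\nu=0}^{d_j-1}(z_j-\nu y)$ and $x=\sum z_j$. The partial products of the $f_j$ give a basis that identifies $R/(f_1,\dots,f_{r-1},y^d)$ with $M\otimes K[y]/(y^d)$, where $M$ is the monomial algebra. In this basis $x$ acts by $E+y\cdot\deg$. Decomposing $M$ into irreducible modules, we get a sum of modules $K[x,y]/(u,y^d)$, all with the same middle degree, where $u=\prod_{\nu=\alpha}^{e'-\alpha}(x-\nu y)$ and $\alpha\geq0$.

We must check that the determinant above, for $(C,D)=(b,d)$, does not vanish at these $u$. A Schur polynomial with $p$ rows is positive when its variables are nonnegative and $p$ of them are positive. This settles the case $\alpha>0$. For $\alpha=0$ there are $e'$ positive roots, and $p=(d-b+e'+1)/2\le e'$.
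\end{proof}

\begin{lemma}\label{slp}
Let $\Phi$ be an irreducible polynomial on $\cV$, semi-invariant under $GL_r$ and under rescaling each form. If $\Phi$ vanishes at no complete intersection with the SLP, then $\Phi$ is the resultant, up to a scalar.
\end{lemma}

\begin{proof}
This is clear for $r=1$. Let $r\ge2$, and suppose that $\Phi$ is not the resultant. Then $\cC$ is dense in $\{\Phi=0\}$. By irreducibility, there is a $d\le e$ with $e-d$ even such that every tuple $(f,y^d)\in\cU$ with $\Phi(f)=0$ and $y$ linear lies in $\cH$.

The polynomial $\Phi(x_1^{d_1},f_2,\dots,f_r)$ is homogeneous for the scaling of $x_1$ and is nonzero at $o$. It therefore depends only on the $f_j$ modulo $x_1$. It is not constant, because a nonconstant invariant of $f_1$ alone vanishes at $x_1^{d_1}$. Since the SLP passes to tensor products, its irreducible factors satisfy the hypothesis in $r-1$ variables. So it is a power of the resultant. Thus $\Phi(x_1^{d_1},f_2,\dots,f_r)=0$ whenever $f_2,\dots,f_r$ have a common zero on $x_1=0$. This contradicts Lemma \ref{example} with $b=d_1$.
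\end{proof}

\subsection{An irreducible determinant}

Let $U_1,\dots,U_N$ be irreducible $\slt$-modules, $N\geq2$, and let $E_j,F_j$ act on the factor $U_j$. For an operator $T$ on $\bigotimes U_j$, let $T^\natural$ be its projection to the invariant operators. Let $\mathfrak S$ be the span of the operators
$$\Omega_{ij}=(F_jE_i)^\natural\quad(i<j),\qquad Q_{j,l}=\big(F_j^l(E_1+\dots+E_{j-1})^l\big)^\natural\quad(j\geq2,\ l\ge0).$$
It contains the identity. Up to a scalar, $\Omega_{ij}$ is the mixed Casimir operator of $U_i\otimes U_j$.

It is classical that the $\Omega_{ij}$ generate the algebra of invariant operators. Indeed, this algebra is a quotient of $(U(\slt)^{\otimes N})^{\slt}$. By the first fundamental theorem for $SO_3$ (\cite{We}), the associated graded algebra of the latter is generated by scalar products and $3\times3$ determinants. The determinants are the symbols of the commutators $[\Omega_{ij},\Omega_{jl}]$.

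\begin{lemma}\label{casimir}
If $P=\operatorname{Hom}_{\slt}(\V_c,\bigotimes U_j)$ is nonzero, then $X\mapsto\det(X|P)$ is an irreducible polynomial on $\mathfrak S$.
\end{lemma}

\begin{proof}
For $N=2$ we have $\dim P=1$. For $N\ge3$, write $P=\bigoplus P^\beta$ according to the components $\V_\beta$ of $U_1\otimes U_2$.

Since $\End(U_j)=\bigoplus_{l<\dim U_j}\V_{2l+1}$, the $Q_{2,l}$ span $\End_{\slt}(U_1\otimes U_2)$. So they act on the blocks $P^\beta$ by arbitrary scalars $\tau_\beta$. The $Q_{j,l}$ and $\Omega_{1j}+\Omega_{2j}$ with $j\ge3$, and the $\Omega_{ij}$ with $i\ge3$, preserve the blocks. They induce on $P^\beta$ the system attached to $\V_\beta,U_3,\dots,U_N$. By induction, on the span of all these operators the determinant is a product of distinct irreducible factors, one for each nonzero block.

A proper factor $G$ of the determinant on $\mathfrak S$ would thus select a nonempty proper set $S$ of blocks. The sum of the roots $\tau$ of $G(X-\tau)$ is linear in $X$. Take $X=\operatorname{diag}(\tau_\beta)+\varepsilon\Omega$, where $\Omega$ is one of the $\Omega_{ij}$. The coefficient of $\varepsilon^2$ in this sum gives
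$$\sum_{\beta\in S,\ \beta'\notin S}\frac{\tr(\Omega_{\beta\beta'}\Omega_{\beta'\beta})}{\tau_\beta-\tau_{\beta'}}=0,$$
so each trace vanishes. Everything is defined over $\mathbb Q$, where $\Omega$ is self-adjoint for a positive definite form that makes the blocks orthogonal. Hence $\Omega_{\beta\beta'}=0$. Then $\bigoplus_{\beta\in S}P^\beta$ is stable under all invariant operators, which is absurd.
\end{proof}

\subsection{Hypersurfaces on which $x^b$ is not bijective}\label{hyp}

Let $r\ge4$, $2\le b<d_1\le\dots\le d_r$ and $e+b=2t$. Assume that $d_r\le\sum_{j<r}(d_j-1)+b-1$. Write $R=K[x,z_1,\dots,z_{r-1}]$ and $\ell=\sum_{j<r} z_j$, and let a bar denote reduction modulo $x$. Put
$$\bar f^0=(z_1^{d_1},\dots,z_{r-1}^{d_{r-1}},\ell^{d_r}),\qquad C=\bar R/(z_1^{d_1},\dots,z_{r-1}^{d_{r-1}}),$$
and let $H^c\subset C_{t-d_r}$ be the $\V_c$-isotypic part of the kernel of $\ell^{d_r}$.

For $f\in\cV$ with $\bar f=\bar f^0$, let $\cK(f)$ be the kernel of $f_r$ in degree $t-d_r$ on the complete intersection $R/(x^b,f_1,\dots,f_{r-1})$. Reduction modulo $x$ gives a map $\theta:\cK(f)\to C_{t-d_r}$.

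\begin{prop}\label{det}
Let $\Sigma\subset\cV$ be an irreducible hypersurface whose general point $f$ satisfies $(x^b,f)\in\cH$.
\begin{enumerate}
\item[(i)] $\Sigma$ contains every tuple that does not involve $x$.
\item[(ii)] A general $f\in\Sigma$ defines a complete intersection $A$ with the SLP, and $x^{b-2}$ is bijective between complementary degrees of $A$.
\item[(iii)] There are an integer $c$ with $H^c\ne0$ and an irreducible locally closed subset $\Sigma_0\subset\Sigma$ on which $\bar f=\bar f^0$ and $\dim\cK(f)=\dim\theta\cK(f)=1$, such that the span of the lines $\theta\cK(f)$, $f\in\Sigma_0$, contains $H^c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi$ be an equation of $\Sigma$, and put $d=d_r$. As above, $\Phi$ is semi-invariant under the operations on $f$ and the linear changes of variables that preserve $Kx$. In particular it is homogeneous, of weight $\mu\ge0$, for the scaling of $x$.

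\step{1}{We have $\mu>0$, so that (i) holds.}

Suppose that $\mu=0$. Then $\Phi$ depends only on $\bar f$, and $\Phi(\bar f)\ne0$ as soon as $\bar f$ has one lift $f$ with $(x^b,f)\in\cU\setminus\cH$.

Fix $j<r$. Put $y=z_j$, and let $\lambda$ be the sum of the other $z_\nu$. Consider the tuples $\bar f=(z_1^{d_1},\dots,z_{r-1}^{d_{r-1}},u(\lambda,y))$. Let $u$ be general on an irreducible hypersurface other than $u_0=0$ and $u_d=0$. At most one of the relevant $\Delta_{p,q}$ vanishes at $u$. We claim that $\bar f$ has a lift as above, obtained by lifting $u$ to a ternary form $\tilde u(\lambda,y,x)$.

Decompose the monomial algebra in the $z_\nu$, $\nu\ne j$, under $\slt$. For each $c$ that occurs, we need $\tilde u$ to be bijective between complementary degrees of $K[\lambda,y,x]/(\lambda^c,y^{d_j},x^b)$. These conditions are open, so we may treat each $c$ separately.

For $\tilde u=u(\lambda,y+x)$, the determinant is the product of those of \S\ref{toep} for the pairs $(c,D)$ with $\V_D\subset\V_{d_j}\otimes\V_b$. For $\tilde u=u(\lambda+x,y)$, it is the product over the pairs $(c',d_j)$ with $\V_{c'}\subset\V_c\otimes\V_b$. One of these two lifts works, unless the determinant $\Delta$ that vanishes is that of $(c,d_j)$ and $\V_c\subset\V_c\otimes\V_b$.

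In that case $c\ge2$. Put $\lambda'=\lambda+x$. The kernel of $u(\lambda',y)$ is spanned by $\alpha(\lambda',y)\,v$, where $\alpha$ spans the kernel of the Toeplitz matrix and $v$ is a lowest weight vector of $\V_c\subset K[\lambda,x]/(\lambda^c,x^b)$. The action of $\slt$ on the factor $\V_b$, followed by projection to this summand, is a multiple of the diagonal action. Comparing Casimir operators, the ratio is $k_0=(b^2-1)/(2(c^2-1))\ne0$. Hence, for a binary form $w(\lambda',y)$ of degree $d-1$,
$$\int xw\,\alpha^2v^2=k_0\int\lambda'w\,\alpha^2v^2 .$$
Up to nonzero factors, the left side is the derivative of our determinant in the direction $xw$, and the right side is the derivative of $\Delta$ in the direction $\lambda'w$. If the latter vanished for all $w$, the differential of $\Delta$ would be a nonzero multiple of that of $u_d$, and Euler's relation would give $u_d=0$. This proves the claim.

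So $\Phi$ restricts to these tuples as a nonzero monomial in $u_0$ and $u_d$. It is unchanged by $u\mapsto u+y^d$, so it is a monomial in $u_0$. Let $\nu_j$ be the degree of $\Phi$ in $f_j$, and let $\det^\omega$ be its character under $GL_{r-1}$. Scaling $y$ gives $\omega=d_j\nu_j$, and this holds for every $j<r$. Scaling all the variables gives $(r-1)\omega=\sum_{j\le r}d_j\nu_j$. Hence $\nu_r=0$.

If $\bar f_1,\dots,\bar f_{r-1}$ define a complete intersection with a strong Lefschetz element $L$, the choice $f_r=(L+x)^d$ shows that $\Phi(\bar f)\ne0$. By Lemma \ref{slp}, $\Phi$ is the resultant of $\bar f_1,\dots,\bar f_{r-1}$. This contradicts Lemma \ref{example}.

\step{2}{Assertion (ii).}

Consider the tuples $(z_1^{d_1},\dots,z_{r-1}^{d_{r-1}},u(\ell,x))$ with $u_0=1$. For them, $\cH$ is defined by the product of the determinants of \S\ref{toep} for the pairs $(c,b)$, where $P_c\subset C$ is nonzero. By (i), $\Phi$ vanishes at $u=\ell^d$. So it vanishes on the zero set of one of these determinants $\Delta_{p,q}$, with $0<p<d$ and $p+q=b$. Fix the corresponding $c$, and let $f^*\in\Sigma$ be given by a general zero $u$ of $\Delta_{p,q}$.

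Then $u_d\ne0$. Hence $f^*\in\cC$, and $f^*$ degenerates to a monomial complete intersection when the $z_j$ are scaled, so it has the SLP. The determinants of the pairs $(c',b-2)$ are prime to $\Delta_{p,q}$. So (ii) holds at $f^*$, and it is an open condition.

\step{3}{Assertion (iii).}

The determinants $\Delta_{p,q-1}$ and $\Delta_{p-1,q}$ do not vanish at $u$. By the first, the kernel of the Toeplitz matrix is spanned by one binary form $\alpha(\ell,x)$ of degree $q-1$, divisible neither by $\ell$ nor by $x$. Write $u\alpha\equiv\ell^c\alpha^*\pmod{x^b}$, with $\deg\alpha^*=p-1$. By the second, $\alpha^*$ is not divisible by $\ell$. We have $\cK(f^*)=\alpha P_c$, and $\theta$ maps it isomorphically onto $H^c=\ell^{q-1}P_c$.

Now replace $z_j^{d_j}$ by $z_j^{d_j}+xw_j$ for $j<r$, with $w_j\in\bar R_{d_j-1}$. Let $\partial_j:C\to C$ be the operator that takes the coefficient of $z_j^{d_j-1}$. Representing elements of $C$ by reduced polynomials, we have for $v\in P_c$
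$$\ell^cv=\sum_j a_j(v)z_j^{d_j},\qquad a_j(v)=\sum_{\nu=0}^{c-1}\ell^{c-1-\nu}\partial_j(E^\nu v).$$
The first-order variation of the multiplication map is a map from $\cK(f^*)$ to the cokernel, which is dual to $\cK(f^*)$. Up to sign, it is the bilinear form
$$(\alpha v,\alpha v')\mapsto\int x\alpha\alpha^*\sum_j w_ja_j(v)\,v' .$$
The form $x\alpha\alpha^*$ has degree $b-1$, and its coefficient of $x^{b-1}$ is nonzero. Moreover, the sum over $\nu$ takes the trace over $\V_c$ of the operator $T_w=\sum w_j\partial_j$. So our bilinear form is a fixed nonzero multiple of $\int\ell^{c-1}(T_w^\natural v)\,v'$, computed in $C$.

The $\V_{2l+1}$-component of $z_j^{d_j-1-l}\partial_j\in\End(\V_{d_j})$ is a nonzero multiple of $F_j^l$, as its trace against $E_j^l$ is $1$. Thus, taking for $w_j$ the product of $z_j^{d_j-1-l}$ and the $l$-th power of a sum of other variables, we obtain all the generators of $\mathfrak S$ as operators $T_w^\natural$.

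Restrict $w$ to a linear space mapping onto $\mathfrak S$. On this space, the leading form at $w=0$ of the equation of $\cH$ is $\det(T_w^\natural|P_c)$. It is irreducible by Lemma \ref{casimir}. So a single component of $\cH$ passes through $w=0$ in this space, and it lies in $\Sigma$ because $\Phi(f^*)=0$.

By irreducibility again, a general $X\in\mathfrak S$ has simple eigenvalues on $P_c$. If $\tau$ is one of them, $X-\tau$ is a smooth point of the tangent cone, hence the direction of a formal arc in the component. Along this arc, $\cK(f)$ is a line that tends to $\alpha\ker(X-\tau)$. These limits span $\cK(f^*)$. A suitable dense open subset $\Sigma_0$ of the component therefore satisfies (iii).
\end{proof}

\section{Proof of the main theorem}

In the first two paragraphs we work under the hypothesis of Theorem \ref{main}\,(i), with $n=r+1\ge5$. We rename the degrees $a\le d_1\le\dots\le d_r$, and put
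$$b=a-1,\qquad k=a-2,\qquad i=m-a .$$
Thus $\sigma=m+1-d_r\ge r-1\ge3$. The spaces $\cV$ and $\cC$ refer to $d_1,\dots,d_r$, in $r$ variables. The hypotheses of \S\ref{hyp} hold with $t=m$, and we use the notation of that paragraph.

\subsection{A pairing on syzygies}

For $\bar f\in\bar\cV$, put $B=\bar R/(\bar f)$, and let $H_\tau$ be the degree $\tau$ part of the Koszul homology $H_1(\bar f)$. If $\theta\in H_\tau$ is the class of a syzygy $(a_j)$ and $w\in\bar\cV_{-l}$, put
$$\langle w,\theta\rangle=\sum w_ja_j\in B_{\tau-l}.$$
This pairing is well defined and $\bar R$-bilinear. By the SLP of $C$, the spaces $H_\tau$ and $B_\tau$ form vector bundles near $\bar f^0$.

At $\bar f^0$ there are two descriptions. First, $H_m=\bigoplus H^c$ is the kernel of $\ell^{d_r}$ on $C_{\sigma-1}$, and $B=C/\ell^{d_r}C$. If $H^c\ne0$, then $|c-d_r|\le k-1$. The $\V_c$-isotypic part of $C$ contributes a copy of $P_c$ to $B_{m-b}$ exactly when $|c-d_r|\le k+1$.

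Secondly, put $z_r=-\ell$ and $M=K[z_1,\dots,z_r]/(z_j^{d_j})$, and ignore the sign of the last form. Then $H_\tau$ is the kernel of $E$ on $M_{\tau-1}$, $B=M/EM$, and $\langle w,\theta\rangle=\sum_{j\le r} w_j\partial_j\theta$. Let $\epsilon_j\in\bar\cV_{-a}$ have the entry $z_j^{d_j-a}$ in position $j$ and zero elsewhere.

\begin{lemma}\label{cap}
(i) At $\bar f^0$, each $\langle\epsilon_j,\cdot\rangle$ is injective on $H_{m+1}$.

(ii) For general $\bar f$, there is a subspace $U\subset\bar\cV_{-b}$ of dimension $r-1$ such that $\langle w,\theta\rangle\ne0$ for all nonzero $w\in U$ and $\theta\in H_m$.
\end{lemma}

\begin{proof}
(i) We treat $j=r$; the argument does not use the order of the degrees. Let $\alpha\in C_{m+1-d_r}$ satisfy $\ell^{d_r}\alpha=0$ and $\ell^{d_r-a}\alpha=\ell^{d_r}\beta$. The maps $\ell^{d_r-a}$ and $\ell^{d_r+a}$ are bijective in the degrees of $\alpha$ and $\beta$ respectively. So $\alpha=\ell^a\beta$, and then $\beta=0$.

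(ii) Assertion (i) remains true for general $\bar f$. So $U=\bar R_1\epsilon_r$ works, provided that no nonzero linear form $L$ annihilates a nonzero element of $H_m$.

Such an $L$ is not injective in degree $\sigma-1$ on the general complete intersection $\bar R/(\bar f_1,\dots,\bar f_{r-1})$. For this algebra and this degree, the numbers $s$ and $\sigma$ are
$$s'=d_r-a+1,\qquad\sigma'=\tfrac12\Big(\sum_{j\le r-2}(d_j-1)-(a-1)+d_r-d_{r-1}\Big)\ge r-3 .$$
Thus $3\sigma'\ge r-1$. If $s'\ge2$, there is no such $L$, by Proposition \ref{s2}, \eqref{delta} and \eqref{general}.

If $s'=1$, all the degrees are equal. By Theorem \ref{bound} and \eqref{delta}, the class of $L$ lies in a finite set that depends only on the forms other than $\bar f_r$. By symmetry, the same holds with any $\bar f_j$ in place of $\bar f_r$. So $[L]$ is an algebraic function of $\bar f$ all of whose partial derivatives vanish. It is constant, which contradicts $GL_{r-1}$-equivariance.
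\end{proof}

\begin{lemma}\label{rank}
At $\bar f^0$, if $H^c\ne0$, the maps $\langle w,\cdot\rangle:H^c\to B_{m-b}$ for $w\in\bar\cV_{-b}$ span a space of dimension at least $r$.
\end{lemma}

\begin{proof}
We first show that $U=\bar R_1\epsilon_r$ gives $r-1$ independent maps. If not, by Lemma \ref{cap}\,(i), a nonzero $L=\sum_{j<r}\lambda_jz_j$ annihilates $H^c$. By the SLP of $C$ it annihilates $P_c$. So does $F$. The Lie algebra generated by $L$ and $F$ contains the copy of $\slt$ acting diagonally on the factors of $J=\{j\mid\lambda_j=\lambda\}$, for any $\lambda\ne0$. Choose $\lambda$ with $J\ne\emptyset$.

All of $P_c$ is then invariant under this copy. So $\bigotimes_J\V_{d_j}$ contains $\V_1$, and the product of the other factors of $C$ contains $\V_c$. But $\bigotimes_J\V_{d_j}$ also contains $\V_3$, and $\V_c\subset\V_3\otimes\V_c$ since $c\ge3$. This gives an element of $P_c$ that is not invariant, a contradiction.

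It remains to find one map that does not come from $U$. A linear form sends the $\V_c$-isotypic part of $C$ into the parts of types $c-2$, $c$ and $c+2$. Likewise, grade $M$ by the type $\beta$ of the component $\V_\beta\subset\V_{d_1}\otimes\V_{d_2}$. This grading commutes with $E$, and the maps coming from $U$ change $\beta$ by at most $2$.

We also use the following remark, valid in any monomial complete intersection. If $P_c$ and $P_{c-4}$ are nonzero, there are a quadric $Q$ and $v\in P_c$ such that $Qv$ has a nonzero component of type $c-4$. This holds because the quotient by $\ell$ is generated in degree one. By duality, $Q$ also has a nonzero component from $P_{c-4}$ to the part of type $c$.

\emph{Case 1: $k\ge2$ and $d_r>a$.} Put $c'=c-4$ if $c\ge d_r-k+3$, and $c'=c+4$ if $c=d_r-k+1$. Then $|c'-d_r|\le k+1$. The type $d_r-k-1$ occurs in $C$ because $\sigma'\ge1$, and then so does $d_r-k+5$, because $\sigma\ge3$. Hence $P_{c'}\ne0$. By the remark, an entry $\ell^{d_r-a-1}Q$ in position $r$ gives a map with a nonzero component of type $c'$.

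\emph{Case 2: $k\ge2$ and all the degrees equal $a$.} Here $c$ is odd and $3\le c\le2a-3$. There is a nonzero $\theta\in H^c$ of some type $\beta\le k$. Indeed, $\beta=1$ works if $r\ge5$; if $r=4$, then $a$ is odd and $\beta=k$ works. Take $w=z_r\epsilon_1$. We have $z_r\theta\ne0$ by the SLP of $C$, so $\langle w,\theta\rangle\ne0$ by Lemma \ref{cap}\,(i). The operator $\partial_1$ generates a copy of $\V_{2k+3}$ in $\End(\V_a)$. So $\langle w,\theta\rangle$ only involves types at least $2k+4-\beta>\beta+2$.

\emph{Case 3: $k=1$.} Then $H^c=H_m$ is the space of invariants of $M$. Put $\beta=d_1+d_2-1$. Since $r\ge4$ and $\sigma\ge3$, both $\V_\beta$ and $\V_{\beta-4}$ occur in $\bigotimes_{j\ge3}\V_{d_j}$. They also occur in $\V_{d_1}\otimes\V_{d_2}$.

Let $Q$ be a quadric in $z_3,\dots,z_r$, and consider the component of $Q\,z_1^{d_1-3}\partial_1$ from the invariants of type $\beta$ to those of type $\beta-4$. The operator $Q$ generates a copy of $\V_5$. So only the $\V_5$-component of $z_1^{d_1-3}\partial_1$ matters; it is nonzero and generates the same module as $z_1^2$. As $\V_5$ occurs once in $\operatorname{Hom}(\V_\beta,\V_{\beta-4})$, our component is nonzero as soon as both $z_1^2$ and $Q$ have a nonzero component from type $\beta$ to type $\beta-4$. By the remark, this holds for $z_1^2$ and for some $Q$.

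Since $z_3,\dots,z_r$ preserve the type $\beta$, one of the maps $\langle z_j\epsilon_1,\cdot\rangle$, $j\ge3$, has a nonzero component from type $\beta$ to type $\beta-4$.
\end{proof}

\subsection{Case (i)}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
For $n\ge4$ we have $\delta\ge n-1$ by \eqref{delta}, so the conjecture asserts that the non-Lefschetz locus is empty. We argue by induction on $n$, the case $n\le4$ being in \cite{BMMN}, \S4. Let $n=r+1\ge5$, and suppose that the non-Lefschetz locus of a general complete intersection is not empty.

\step{1}{A component of codimension $r$.}

Lemma \ref{restrict} gives a component, of codimension at most $r$, of the locus of tuples of $n$ forms in $r$ variables that have no common zero and whose quotient has dimension greater than $\delta$ in degree $m$. It contains a tuple in which one form is zero and the others are powers of the $r$ variables.

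We may assume that the zero form is the one of degree $a$. Indeed, if that form is $y^a$, add a multiple $y^{d_j-a}\cdot y^a$ of it to the zero form, and then scale it to zero. These operations preserve the component.

We thus have a component $Z$ of $\cN_{a,i}$ through $(o,0)$ of codimension at most $r$. By Proposition \ref{s1}, it has codimension $r$ and dominates $\cC$, and $N_{1,i}(f)=\{0\}$ for general $f$.

\step{2}{Specialization of the form of degree $a$ to $x^bL$.}

Let $\Pi\subset R_b\times\cC$ be the closed set of pairs $(g,f)$ such that $(f,gL)\in Z$ for some nonzero linear form $L$. Let $f$ be general. The products of the points of a line of $\mathbb P(R_b)$ with those of $\mathbb P(R_1)$ form a complete variety of dimension $r$, which must meet the fibre of $Z$. So the fibre of $\Pi$ meets every line, and contains a hypersurface. On the other hand, every $L\neq0$ is injective on $A_i$, so this fibre lies in $\cH$.

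Hence $\Pi$ contains an irreducible hypersurface $\{\Phi=0\}\subset\cH$. The polynomial $\Phi(x^b,\cdot)$ is nonzero by the SLP. It is not constant, since a nonconstant invariant of $g$ alone vanishes at $x^b$. Let $\Sigma$ be a component of its zero set. Proposition \ref{det} applies to $\Sigma$. There is an irreducible set $Z'\subset(R_1\setminus\{0\})\times\cC$, of codimension at most $r$ and dominating $\Sigma$, such that $x^bL$ is not injective on $A_i$ for $(L,f)\in Z'$.

We claim that, at a general point of $Z'$,
\begin{equation}\label{inj}
\bar f\text{ is general, and }x^{k-1}L:A_{i+1}\to A_{m-1}\text{ is injective.}
\end{equation}
The first part follows from Proposition \ref{det}\,(i). For the second, the pair $(1,i+1)$ has $s$-value $k$ and $\sigma$-value $\sigma-1\ge r-2$. So $N_{1,i+1}(f)=\{0\}$ for general $f\in\cC$. This follows from Proposition \ref{s2}, \eqref{delta} and \eqref{general} if $k\ge2$, and from the induction hypothesis if $k=1$.

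The $f\in\cC$ with $N_{1,i+1}(f)\ne\{0\}$ therefore form a proper closed $GL_r$-stable set. But $\Sigma$ is not $GL_r$-stable, since its general point has the SLP. So a general point of $\Sigma$ is outside this set, and $L$ is injective on $A_{i+1}$. Finally, $x^{k-1}:A_{i+2}\to A_{m-1}$ is bijective by Proposition \ref{det}\,(ii).

\step{3}{A condition that is affine-linear in $f$.}

Put $g=x^kL$, and let $\cK=H_1(f;R/g)_m$. Reduction modulo $x$ gives a map $\theta:\cK\to H_m$, which extends the one of \S\ref{hyp}. Consider the exact sequences
\begin{gather*}
0\to(R/x^{k-1}L)(-1)\xrightarrow{\ x\ }R/g\to\bar R\to0,\\
0\to\bar R(-b)\xrightarrow{\ g\ }R/xg\to R/g\to0 .
\end{gather*}
At a general point of $Z'$, the first sequence and \eqref{inj} show that $\theta$ is injective. Since $H_{m-b}=0$, the second shows that the kernel of $x^bL$ on $A_i$ is the kernel of the connecting map $\phi:\cK\to B_{m-b}$.

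Replace $f$ by $f+gw$, with $w\in\cV_{-b}$. This changes neither $\bar f$, nor $\cK$, nor $\theta$. It replaces $\phi$ by
\begin{equation}\label{affine}
\phi+\langle\bar w,\theta(\cdot)\rangle .
\end{equation}
The $\bar w$ for which \eqref{affine} is not injective form a set of codimension at least $r-1$. Indeed, its points at infinity avoid $\mathbb P(U)$, where $U$ is given by Lemma \ref{cap}\,(ii).

Let $Y\subset R_1\times\cV$ be the closure of the set of $(L,f+x^kLw)$ with $(L,f)\in Z'$ and $w\in\cV_{-b}$. By what precedes, $\codim Y\le r-(r-1)=1$. On the other hand, $(x^kL,f)\in\cH$ at a general point of $Y$, because $\cK\ne0$. So $Y$ is an irreducible hypersurface. Moreover, at a general point of $Z'$, the $\bar w$ for which \eqref{affine} is not injective form a set of codimension exactly $r-1$.

\step{4}{The contradiction.}

Let $\Psi(L,f)$ be an equation of $Y$. It is homogeneous in each $f_j$, and semi-invariant under the stabilizer of $Kx$ in $GL_r$. The polynomial $\Psi(x,\cdot)$ is nonzero by the SLP. If it were constant, $\Psi$ would depend only on $L$. This is impossible, since the stabilizer acts transitively on $R_1\setminus Kx$. So Proposition \ref{det}\,(iii) applies to a component of its zero set. It gives an integer $c$ and a set $\Sigma_0$ with $\{x\}\times\Sigma_0\subset Y$.

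By semicontinuity, $\cK$ and $\theta\cK$ are lines, varying algebraically, on a neighbourhood of $\{x\}\times\Sigma_0$ in $Y$. When $\cK$ is a line, the locus where \eqref{affine} is not injective is an affine subspace. By Step 3, at a general point of $Y$ the line $\theta\cK\subset H_m$ is therefore annihilated by a subspace $T\subset\bar\cV_{-b}$ of codimension $r-1$.

For general $\bar f$ there are only finitely many such subspaces. Indeed, by Lemma \ref{cap}\,(ii), the cone of those $w$ for which $\langle w,\cdot\rangle$ is not injective on $H_m$ has codimension at least $r-1$. Each $T$ is one of its irreducible components.

Choose a general curve through $\bar f^0$. After a finite base change, these finitely many subspaces are defined along the curve, and have limits $T_1,\dots,T_N$ at $\bar f^0$. The hypersurface $Y$ does not contain the whole fibre over $\bar f^0$, again by the SLP. So every point of $\{x\}\times\Sigma_0$ is a limit of points of $Y$ lying over general points of the curve.

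Thus each line $\theta\cK(f)$, $f\in\Sigma_0$, is annihilated by one of the $T_\nu$. As $\Sigma_0$ is irreducible, a single $T_\nu$ annihilates all of them, and hence annihilates $H^c$. Since $T_\nu$ has codimension $r-1$, this contradicts Lemma \ref{rank}.
\end{proof}

\subsection{Case (ii)}

\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
We return to the notation of the introduction, and may assume $n\geq3$. The first $n-1$ equations define a reduced finite set $\Gamma\subset\mathbb P^{n-1}$, with homogeneous coordinate ring $S$. By the uniform position principle (\cite{Ha}), any $n$ points of $\Gamma$ are linearly independent.

By the Cayley--Bacharach theorem (\cite{EGH}), $L$ fails to be injective on $S_{m-1}$ exactly when the points of $\Gamma$ on $L=0$ fail to impose independent conditions on forms of degree $\sigma$.

If $\sigma\le0$, then $A$ and $S$ agree up to degree $m$. For $\sigma<0$, we have $\delta=0$, and $\cL(A)$ consists of the hyperplanes through a point of $\Gamma$. For $\sigma=0$, we have $\delta=1$, and $\cL(A)$ consists of the hyperplanes through two points of $\Gamma$.

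If $\sigma=1$, then $d_n=m$ and $\delta=n-2$, and every $L\neq0$ is injective on $S_{m-1}$. So $\cL(A)$ is the set of $L$ that divide the last equation in $S$. The pairs $([L],v)$ with $v\in LS_{m-1}$ form a variety of dimension $n-1+\dim S_{m-1}=\dim S_m$. A general element of $S_m$ therefore has finitely many linear divisors. In all three cases $\codim\cL(A)\ge\delta+1$.
\end{proof}

\end{document}
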